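\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\St}{\operatorname{St}}

\begin{document}
\title{Higher Moore--Seiberg equations for rigid structures on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Moore--Seiberg complexes of rigid structures on surfaces
to contractible complexes, generated under gluing by finitely many
cells in each dimension, and we find the smallest possible range of
surfaces carrying these cells. We also give a complete explicit list
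of relations among the Moore--Seiberg equations, and generators for
the second homotopy group of the pants complex.
\end{abstract}

\tableofcontents

\section{Introduction}

A rigid structure is a decomposition of a surface into standard pieces,
each identified with a model. Moore and Seiberg \cite{MS} proposed
finitely many local moves between rigid structures and finitely many
local relations between the moves. Funar and Gelca \cite{FG} and
Bakalov and Kirillov \cite{BK}, building on \cite{HT}, proved that such
a list is complete: the associated $2$-complex is connected and simply
connected. The corresponding theorem for plain pants decompositions is
in \cite{FG,HLS}, with another proof in \cite{BP}. Recently Basualdo
Bonatto and Robertson \cite{BR} deduced from a theorem of this kind a
presentation of the modular operad of surfaces. These results express
Grothendieck's two-level principle \cite{Gr}: generators live on
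surfaces with $3g-3+n\leq1$, and relations on surfaces with
$3g-3+n\leq2$.

All these complexes stop in dimension two. The purpose of this paper
is to replace ``simply connected'' by ``contractible'', keeping both
finiteness and compatibility with gluing. In the language of groups, we
pass from finite presentability to type $F_\infty$. We determine
exactly which surfaces are needed up to a given dimension, and in
dimension three we list the cells. These are the relations among the
Moore--Seiberg equations, which we call syzygies. Twenty-one suffice
for rigid structures, and seven for the pants complex. One of them has
to live on the one-holed surface of genus two, for which $3g-3+n=4$.
So there is no three-level principle. The correct level in dimension
$k$ is $\lfloor(3k-1)/2\rfloor$.

The proof has three steps. First we compare the part of the complex
that comes from proper subsurfaces with the curve complex, whose
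homotopy type was found by Harer \cite{Har}. Then we compute
generators and relations for the homology of the curve complex on the
six surfaces where they are needed. This settles the case of pants
decompositions and, once finite symmetries are taken into account,
that of rigid structures. Finally a finiteness argument produces the
cells of dimension at least four. We do not list those.

The idea that the curve complex measures what a surface adds to its
subsurfaces is not new. The closest work in higher dimensions is
Steinebrunner's filtration of the modular $\infty$-operad of surfaces
by genus \cite{St}, which leads to an obstruction theory for field
theories. Our concern is with finite and explicit lists of cells. The
use of arc complexes to present the homology of the curve complex is
due to Broaddus \cite{Br} and, in genus zero, to Birman, Broaddus and
Menasco \cite{BBM}. They proved that this module is cyclic when
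$n\leq1$ and when $g=0$, respectively. For the three-holed torus we use
Harer's method of forgetting a puncture, in the form given in
\cite{BBP}. Two of our genus zero cells are familiar from higher
category theory: Stasheff's associahedron, and a version of the
$(1,3)$-shuffle polytope of Kapranov and Voevodsky \cite{KV}. Finite
symmetries are handled by a low-dimensional case of Wall's
construction of resolutions \cite{Wall}.

One remark on the setting is in order. As in \cite{BR}, our rigid
structures use pairs of pants only. The disks, the annuli and the
ordering of the pieces, which also appear in \cite{FG}, are left out.
Without the ordering a rigid structure can have a finite group of
symmetries. The action is still free for the group of mapping classes
which preserve a given boundary circle.

\section{Presentations in all dimensions}
\subsection{Definitions}

A surface $\Sigma=\Sigma_{g,n}$ is compact, connected and oriented,
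has negative Euler characteristic, and has its $n$ boundary circles
parametrized by $\R/\Z$. Homeomorphisms preserve orientation and may
permute the boundary circles. Put
\[
\xi(\Sigma)=3g-3+n,\qquad
d(\Sigma)=\begin{cases}
n-3&\text{if }g=0,\\
2g-1&\text{if }n=0,\\
2g-2+n&\text{otherwise.}
\end{cases}
\]
Let $G(\Sigma)$ be the group of homeomorphisms which respect the
parametrizations up to rotation, modulo isotopies fixed on the
boundary. This is a Lie group. Its identity component is the group
$\R^n$ of fractional boundary twists. Its group of components is the
mapping class group $\Mod(\Sigma)$ of the corresponding punctured
surface, and we write $\Lambda=\Z[\Mod(\Sigma)]$. The classes which
respect the parametrizations exactly form a discrete subgroup
$\cM(\Sigma)$, an extension of $\Mod(\Sigma)$ by $\Z^n$. When only
$\Mod(\Sigma)$ matters we treat boundary circles as punctures.

A {\em multicurve} $\sigma$ is a set of distinct isotopy classes of
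disjoint essential non-peripheral simple closed curves. Its {\em
pieces} are the components of the cut surface. It is a {\em marking}
if all pieces are pairs of pants. A {\em rigid structure} is a marking
together with an identification of each piece with a model pair of
pants, compatible with the parametrization of $\partial\Sigma$ and
inducing opposite parametrizations on the two sides of each curve. It
is considered up to isotopy. The identifications carry the same
information as the seams and boundary numberings of \cite{FG}.

\begin{definition}
A presentation $X$ is a family of CW complexes $X(\Sigma)$ with actions
of $G(\Sigma)$, constructed by induction on $\xi$ as follows. The
construction is made on one model surface of each type and is
transported to the others by homeomorphisms.
\begin{enumerate}
\item Let $\sigma\neq\emptyset$ be a multicurve with pieces
$Y_1,\dots,Y_m$, and parametrize its curves. Put
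\[ X_\sigma=\bigl(X(Y_1)\times\dots\times X(Y_m)\bigr)/\R^\sigma, \]
where $\R^\sigma$ acts by opposite fractional twists on the two sides
of each curve.
\item If $\sigma\subset\sigma'$, then $X_{\sigma'}\subset X_\sigma$ by
the previous stages of the construction. Let $\partial X(\Sigma)$ be
the union of the $X_\sigma$, glued along these inclusions.
\item $X(\Sigma)$ is obtained from $\partial X(\Sigma)$ by attaching
copies of $G(\Sigma)\times D^k$ equivariantly, in order of increasing
$k$, with $\{1\}\times S^{k-1}$ mapped to the $(k-1)$-skeleton. Each
copy is called a basic $k$-cell on $\Sigma$.
\end{enumerate}
The presentation is finite if it has finitely many basic cells in all,
and of finite type if it has finitely many in each dimension.
\end{definition}

The space $X_\sigma$ depends only on the isotopy class of $\sigma$.
Indeed, two parametrized representatives are related by an ambient
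isotopy, and the maps induced on the pieces by two such isotopies
differ by an element of $\R^\sigma$. This is the usual description of
the kernel of the gluing homomorphism \cite[Theorem 3.18]{FM}.

\subsection{The cell structure}

By construction $X(\Sigma)$ is a disjoint union of blocks
$\R^{|\sigma|+n}\times e_1\times\dots\times e_m$. Here $\sigma$ is a
possibly empty multicurve, and $e_i$ is the open disk of a basic cell,
placed on the piece $Y_i$ by a mapping class. The coordinate of a curve
of $\sigma$ is the sum of the twists on its two sides. The cells of
$X(\Sigma)$ are obtained by cutting $\R^{|\sigma|+n}$ into the cubes of
the integer lattice. Addition $\R\times\R\to\R$ is a cellular map. It
follows inductively that this is a CW structure, and that the action
maps $\R^n\times X(\Sigma)\to X(\Sigma)$ are cellular.

Suppose that there is only one basic vertex, on the pair of pants.
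Then the vertices of $X(\Sigma)$ are the rigid structures. The edges
are the Dehn twists and the basic edges placed on subsurfaces. The
$2$-cells are the basic $2$-cells placed on subsurfaces, the squares
of disjoint commutativity, and the squares in which a twist commutes
with another move. So the $2$-skeleton is a complex of the kind
attached to a presentation of the duality groupoid in \cite{FG}, with
the twists built in.

\begin{lemma}\label{basic}
Let $X$ be a presentation.
\begin{enumerate}
\item[a)] $X_\sigma$ is homotopy equivalent to $\prod X(Y_i)$. For a
non-empty set $\sigma$ of curves, $\bigcap_{c\in\sigma}X_c$ equals
$X_\sigma$ if $\sigma$ is a multicurve, and is empty otherwise.
\item[b)] $\cM(\Sigma)$ permutes the cells of $X(\Sigma)$ with finite
stabilizers, and the stabilizer of a boundary circle acts freely. If
$X$ is of finite type, there are finitely many orbits of cells in each
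dimension.
\item[c)] $H_*(X(\Sigma),\partial X(\Sigma))$ is the homology of a
complex $L_*$, where $L_k$ is the free $\Lambda$-module on the basic
$k$-cells on $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\prod X(Y_i)\to X_\sigma$ is a principal $\R^\sigma$-bundle,
and $X_\sigma$ is the union of the blocks whose multicurve contains
$\sigma$. This gives a).

An element fixing a cell permutes the pieces of its multicurve. If it
preserves a piece $Y_i$, it is trivial in $\Mod(Y_i)$, because it
preserves $e_i$. It then preserves the adjacent pieces too. So it is a
product of twists about $\sigma\cup\partial\Sigma$, and it is trivial
because it fixes a cube. This proves the assertions on stabilizers.
There are finitely many orbits of multicurves, and the pure mapping
class groups of the pieces have finite index, so the count of orbits
follows.

For c), filter by the dimension of the basic cells, and use that the
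components of $G(\Sigma)$ are contractible.
\end{proof}

\section{The higher Moore--Seiberg equations}
\subsection{Main results}

\begin{theorem}\label{main}
There is a presentation $\Gamma_\infty$ of finite type such that, for
every $\Sigma$, the complex $\Gamma_\infty(\Sigma)$ is contractible and
its vertices are the rigid structures on $\Sigma$. Its basic $k$-cells
lie on surfaces with $d(\Sigma)\leq k$.

This range is optimal. If $k\geq1$ and all the complexes of a
presentation $X$ are $(k-1)$-connected, then $X$ has a basic cell of
dimension $d(\Sigma)$ on every surface with $d(\Sigma)\leq k$. The
largest value of $\xi$ on these surfaces is $\lfloor(3k-1)/2\rfloor$.
\end{theorem}

The basic cells of $\Gamma_\infty$ of dimension at most three are
given by the next theorem. The notation is explained in
Section~\ref{meaning}.

\begin{theorem}\label{explicit}
Let $\Gamma$ be the presentation with one basic vertex, with the basic
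edges $R,B,F,S$, and with the following ten relations (basic $2$-cells)
and twenty-one syzygies (basic $3$-cells). Then $\Gamma(\Sigma)$ is
$2$-connected for every $\Sigma$.
\begin{enumerate}
\item On $\Sigma_{0,3}$: relations $w_1,w_2,w_3$ with boundaries
\[ (1+r+r^2)R,\qquad (1+b)B,\qquad (1+rb)(R+rB), \]
and syzygies
\begin{gather*}
(1-r)w_1,\qquad (1-b)w_2,\qquad (1-rb)w_3,\\
(1+r+r^2)(w_3-w_2)-(1+b)w_1 .
\end{gather*}
\item On $\Sigma_{0,4}$: relations $x_1,x_2,x_3$ with boundaries
\[ (1+\rho)F,\qquad (1-\phi)F,\qquad (1+\tau+\tau^2)F, \]
and syzygies
\begin{gather*}
(1-\rho+\rho^2-\rho^3)x_1,\qquad (1+\phi)x_2,\qquad
(1-\rho\phi)(x_1-\rho x_2),\\
(1-\tau)x_3,\qquad
(1-\phi)x_3-\sum_{j=0}^2\tau^j\,x[\tau^{-j}\phi\tau^j],
\end{gather*}
where $x[\phi]=x_2$, $x[\rho^2]=(1-\rho)x_1$ and
$x[\rho^2\phi]=(1-\rho)x_1+\rho^2x_2$.
\item On $\Sigma_{1,1}$: relations $y_1,y_2$ with boundaries $(1+s)S$
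and $(1+\theta+\theta^2)S$, and syzygies
\[ (1-s+s^2-s^3)y_1,\qquad (1-\theta)y_2-(1-s)y_1 . \]
\item On $\Sigma_{0,5}$: the pentagon relation $z_5$, and syzygies
\[ (1-\zeta)z_5,\qquad (1+\Delta)z_5,\qquad Nz_5, \]
where $N=1-h_1+h_1h_2-h_1h_2h_3$.
\item On $\Sigma_{1,2}$: the hexagon relation $z_6$, and syzygies
\[ (1-\iota)z_6,\qquad (1+\Delta)z_6,\qquad Nz_6 . \]
\item On each of $\Sigma_{0,6}$, $\Sigma_{1,3}$, $\Sigma_{2,0}$ and
$\Sigma_{2,1}$: one syzygy, attached along a sphere dual to $K_{g,n}$.
\end{enumerate}
\end{theorem}

\subsection{Topological meaning of the cells}\label{meaning}

The curve complex $\cC(\Sigma)$ has the non-empty multicurves as its
simplices. It is empty for $\xi=0$ and discrete for $\xi=1$. For
$\xi=1$ the curves are also the vertices of the Farey complex, which
is a contractible simplicial $2$-complex.

Let $K\subset\cC(\Sigma)$ be a triangulated circle or $2$-sphere, and
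let $\sigma^*\subset K$ be the cell dual to a simplex $\sigma$. A map
$f:K\to\partial X(\Sigma)$ is {\em dual to $K$} if
$f(\sigma^*)\subset X_\sigma$ for all $\sigma$. When the $X_\sigma$ are
simply connected, a cellular map of this kind can be constructed one
dual cell at a time.

\begin{enumerate}
\item We have
$\Mod(\Sigma_{0,3})=\langle r,b\mid r^3,b^2,(rb)^2\rangle$. The edges
$R$ and $B$ join the basic vertex to its images under the rotation of
order three and under a half twist, which lift $r$ and $b$.

\item Take $\Sigma_{0,4}$ to be the Riemann sphere punctured at
$\pm1,\pm i$, and put $\rho(z)=iz$, $\phi(z)=i/z$. Let $\alpha$ be the
line through $0$ separating $1,i$ from $-1,-i$. The edge $F$ joins a
rigid structure with curve $\alpha$ to one with curve $\rho\alpha$.
The group $\Mod(\Sigma_{0,4})$ acts on the Farey complex through
$PSL_2(\Z)$, with kernel $\{1,\phi,\rho^2,\rho^2\phi\}$. The
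stabilizer of the edge $\{\alpha,\rho\alpha\}$ is
$D=\langle\rho,\phi\mid\rho^4,\phi^2,(\rho\phi)^2\rangle$. Let $\tau$
be an element of order three which rotates a Farey triangle, with
$\tau\alpha=\rho\alpha$. The stabilizer of this triangle is
$\langle\tau,\phi\rangle\cong A_4$.

\item In $\Mod(\Sigma_{1,1})=SL_2(\Z)$, let $s$ reverse a Farey edge
$\{\alpha,s\alpha\}$. Let $\theta$ be an element of order six which
rotates a Farey triangle, with $\theta\alpha=s\alpha$. These elements
generate the two stabilizers, and $s^2=\theta^3$. The edge $S$ joins a
rigid structure with curve $\alpha$ to one with curve $s\alpha$.

\item Take $\Sigma_{0,5}$ to be the sphere punctured at
$1,2,3,4,\infty$, and let $H\subset\Mod(\Sigma_{0,5})$ be the
stabilizer of $\infty$. An arc joining two punctures stands for the
curve around it. Let $e_0,\dots,e_4$ be the consecutive arcs
$\infty1,12,23,34,4\infty$ of the real circle. The edges
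$e_i\to e_{i+2}$, $i\in\Z/5$, form an oriented circle $\Pi$ in
$\cC(\Sigma_{0,5})$. Its stabilizer is the dihedral group generated by
the rotation $\zeta:e_i\mapsto e_{i+1}$, which preserves its
orientation, and by $\Delta(z)=5-z$, which reverses it. Let $h_i\in H$
be the half twist about $[i,i+1]$. All three are taken in the same
sense, such that $h_1[2,3]$ lies in the upper half plane. The cell
$z_5$ is attached along a loop dual to $\Pi$.

\item Take $\Sigma_{1,2}$ to be the double cover of the plane branched
at $1,2,3,4$, with involution $\iota$. Lifting curves gives an
isomorphism $\cC(\Sigma_{0,5})\cong\cC(\Sigma_{1,2})$, and
$\Mod(\Sigma_{1,2})=H\times\langle\iota\rangle$ with $\iota$ acting
trivially on curves (see \cite{Luo}). The $h_i$ become Dehn twists.
The cell $z_6$ is attached along a loop dual to the lift of $\Pi$,
which we also denote by $\Pi$.

\item The four $2$-spheres $K_{g,n}\subset\cC(\Sigma_{g,n})$ are the
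following.
\begin{itemize}
\item Put six punctures on a circle. The nine curves surrounding two
or three consecutive punctures span $K_{0,6}$. Its dual cell
decomposition is the boundary of the associahedron.
\item $K_{2,0}$ is the image of $K_{0,6}$ under the isomorphism
$\cC(\Sigma_{0,6})\cong\cC(\Sigma_{2,0})$ given by the hyperelliptic
cover \cite{Luo}.
\item Put the nine curves of $K_{2,0}$ in minimal position and remove
any point of their complement. This gives $K_{2,1}$.
\item Put three punctures $p_1,p_2,p_3$ on a horizontal circle of the
square torus. They cut it into arcs $u_1,u_2,u_3$, with $u_i$ opposite
to $p_i$. Let $\beta$ be another horizontal circle and $\alpha_i$ a
vertical circle crossing $u_i$. For $\{i,j,k\}=\{1,2,3\}$, let
$\gamma_i$ surround $u_i$ and let $\delta_i$ surround $u_j\cup u_k$.
Then $K_{1,3}$ consists of the sixteen triangles
\[ \alpha_1\alpha_2\alpha_3,\qquad \alpha_i\alpha_j\gamma_k,\qquad
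\alpha_i\delta_i\gamma_j,\qquad \beta\delta_i\gamma_j . \]
\end{itemize}
\end{enumerate}

The relations $w_i,x_i,y_i$ are attached along edge loops which run in
turn through the indicated translates of basic edges. The gaps are
bridged by twists when $\xi=0$, and by paths in the subcomplexes
$\Gamma_c$ when $\xi=1$. The syzygies in 1--5 are given by their
boundaries in $L_2$. We shall see in Section~\ref{rigid} that each of
these chains comes from a unique homotopy class of spheres.
Theorem~\ref{explicit} holds for all choices of bridging paths and
dual maps.

The ten relations are a form of the Moore--Seiberg equations. In the
numbering of \cite[Theorem 3.1]{FG}, the $w_i$ play the role of
1.b)--1.d), the cells $x_1,y_1$ that of 2.a), 2.b), and
$z_5,x_3,y_2,z_6$ that of 3.a)--3.d). The remaining cell $x_2$ says
that $F$ is compatible with turning the four-holed sphere over.

\subsection{The complex of markings}

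Let $\Gamma_0(\Sigma)$ be the pants complex. Its vertices are the
markings. An edge changes one curve into a Farey neighbor, inside a
piece with $\xi=1$. The $2$-cells are the squares of disjoint
commutativity and the following polygons, placed on a piece of a
multicurve whose other pieces are pairs of pants.
\begin{itemize}
\item The Farey triangles.
\item The pentagon on $\Sigma_{0,5}$ whose vertices are the five edges
of $\Pi$.
\item The hexagon on $\Sigma_{1,2}$ obtained by lifting these five
markings and inserting, between $\{e_2,e_0\}$ and $\{e_2,e_4\}$, the
lift of $\{e_2,e\}$. Here $e$ is the arc from $1$ to $4$ in the upper
half plane.
\end{itemize}
This complex is connected and simply connected \cite{FG,HLS}. Dual maps
are defined as before, using the subcomplexes spanned by the markings
that contain $\sigma$. The boundaries of the pentagon and of the
hexagon are dual to $\Pi$.

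\begin{theorem}\label{pants}
The group $\pi_2(\Gamma_0(\Sigma))$ is generated by the boundaries of
the cubes and prisms of disjoint commutativity (products of cells with
disjoint supports), and by the following seven spheres, placed on
pieces in all possible ways:
\begin{enumerate}
\item on $\Sigma_{0,5}$, the class whose pentagons form the chain
$N\cdot(\text{pentagon})$;
\item on $\Sigma_{1,2}$, the two classes whose hexagons form the chains
$(1+\Delta)\cdot(\text{hexagon})$ and $N\cdot(\text{hexagon})$;
\item spheres dual to $K_{0,6}$, $K_{1,3}$, $K_{2,0}$ and $K_{2,1}$.
\end{enumerate}
None of the seven can be removed from this list.
\end{theorem}

For example, the first sphere consists of four pentagons and four
triangles, and the second of two hexagons and two triangles. The
sphere on $\Sigma_{2,0}$ can be made of six hexagons and three
squares.

\section{Proof that the syzygies are sufficient}
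\subsection{Facts about the curve complex}

We use two known results.

\begin{theorem}[\cite{Har}]\label{harer}
The complex $\cC(\Sigma)$ is homotopy equivalent to a wedge of spheres
of dimension $d(\Sigma)-1$, and the Steinberg module
$\St(\Sigma)=\tilde H_{d(\Sigma)-1}(\cC(\Sigma);\Z)$ is not zero. The
group $\Mod(\Sigma)$ is of type $FP_\infty$. It is a virtual duality
group of dimension $2\xi(\Sigma)-d(\Sigma)$ with dualizing module
$\St(\Sigma)$.
\end{theorem}

Note that $d=\xi$ when $\xi\leq2$, that $d=3$ exactly for the four
surfaces in item 6 of Theorem~\ref{explicit}, and that $d\geq4$ in all
other cases.

\begin{theorem}[{\cite{Har}, \cite[Corollary 1.1]{KLS}}]\label{forget}
Let $\bar\Sigma$ be obtained from $\Sigma$ by filling in a puncture
$p$, with $\xi(\bar\Sigma)\geq2$. Let $\cT$ be the set of curves
bounding a disk whose punctures are $p$ and one other, and let
$\cC'\subset\cC(\Sigma)$ be spanned by the curves not in $\cT$. Then
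the forgetful map $\cC'\to\cC(\bar\Sigma)$ is a homotopy equivalence.
\end{theorem}

We also need the following standard observation.
\begin{quote}
$(*)$ If $W$ is a subcomplex of a product $A\times A'$ of CW complexes,
and the fibers of $W\to A$ are $m$-connected, then this map is
$(m+1)$-connected.
\end{quote}
Indeed, the fiber $W_e$ is constant over each open cell $e$ of $A$,
and $W$ is built by attaching $D^k\times W_e$ along
$S^{k-1}\times W_e$ whenever $A$ is built by attaching $D^k$. So $(*)$
follows by induction over skeleta from the gluing lemma for connected
maps. It gives the following form of the nerve lemma.

\begin{lemma}\label{nerve}
Let a CW complex $Z$ be the union of subcomplexes $Z_c$ indexed by the
curves on $\Sigma$. Suppose that $Z_\sigma=\bigcap_{c\in\sigma}Z_c$ is
$m$-connected when $\sigma$ is a simplex of $\cC(\Sigma)$, and is empty
otherwise. Then there is a natural homotopy class of maps
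$Z\to\cC(\Sigma)$ inducing isomorphisms on $\pi_i$ and $H_i$ for
$i\leq m$. It carries a map dual to $K$ to the inclusion of $K$.
\end{lemma}

\begin{proof}
Let $W=\bigcup_\sigma\sigma\times Z_\sigma\subset\cC(\Sigma)\times Z$.
The fibers of $W\to Z$ are simplices, so this map is a homotopy
equivalence. The map $W\to\cC(\Sigma)$ is $(m+1)$-connected by $(*)$.

If $f$ is dual to $K$, then $\mathrm{id}\times f$ maps
$W_K=\bigcup_{\sigma\subset K}\sigma\times\sigma^*$ to $W$. The two
projections $W_K\to K$ are homotopy equivalences by $(*)$. They are
homotopic, because a point of $\sigma$ and a point of $\sigma^*$ lie
in a common simplex. This proves the last assertion.
\end{proof}

\subsection{Reduction to the four-term relation}

\begin{proposition}\label{five}
The map $\Z H\to\St(\Sigma_{0,5})$, $\lambda\mapsto\lambda\Pi$, is
onto. Its kernel is the left ideal generated by $1+\Delta$ and $N$.
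\end{proposition}

\begin{proof}
Let $\cA$ be the complex of systems of disjoint, non-isotopic, simple
loops based at $\infty$, each of which divides $\{1,2,3,4\}$ into two
non-empty sets. It is contractible, as is the analogous complex of a
sphere with any number $\geq3$ of punctures \cite{Hat}. A system {\em
fills} if each complementary region contains at most one puncture. Let
$\cA_\infty$ be the subcomplex of systems which do not fill.

Consider the subcomplex $W\subset\cA_\infty\times\cC(\Sigma_{0,5})$ of
disjoint pairs. Its fiber over a system of loops is a cone. An apex is
the curve parallel to the boundary of a region containing two or three
punctures. Its fiber over a multicurve is the complex of loops of the
piece containing $\infty$, which is contractible. By $(*)$ we obtain
$H$-equivariant isomorphisms
\[ H_2(\cA,\cA_\infty)\cong H_1(\cA_\infty)\cong\St(\Sigma_{0,5}). \]
Let $\ell_i$ be the vertical line between $i$ and $i+1$. The boundary
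of the triangle $\ell_1\ell_2\ell_3$ lifts to the loop
\begin{gather*}
(\ell_1,e_0),\ (\ell_1,e_3),\ (\ell_2,e_3),\ (\ell_2,e_1),\\
(\ell_3,e_1),\ (\ell_3,e_4),\ (\ell_3,e_2),\ (\ell_1,e_2)
\end{gather*}
in $W$. So this triangle, suitably oriented, corresponds to $\Pi$.

A filling system is dual to a tree embedded in the plane. The vertices
of the tree are the four punctures and possibly some unmarked points
of valence at least three. Deleting a loop contracts an edge, and the
result fails to fill exactly when that edge joins two punctures. Hence
the relative chain complex of $(\cA,\cA_\infty)$ vanishes below degree
two. In degree two the trees are {\em paths} and {\em stars} on the
four punctures. In degree three there is one unmarked vertex. We call
the tree a {\em fork} if this vertex has valence three, and a {\em
cross} if it has valence four. Thus $\St(\Sigma_{0,5})$ is generated by
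paths and stars, with one relation for each fork and each cross.

Split the center of a cross into two trivalent vertices. The faces of
the resulting simplex are the cross and four forks. As $\partial^2=0$,
the relations given by crosses follow from those given by forks.

The relative boundary of a fork consists of one star and two paths,
with coefficients $\pm1$. Each star is a face of exactly three forks,
one for each pair of its leaves. We can therefore eliminate the stars.
The remaining generators are the paths, and the remaining relations
are the differences of two expressions for the same star.

The paths form one $H$-orbit. The stabilizer of the path $1234$, which
is dual to $\ell_1\ell_2\ell_3$, is $\{1,\Delta\}$, and $\Delta$
reverses the orientation of this triangle. So the paths span the module
$\Z H/\Z H(1+\Delta)$.

Two pairs of leaves have one leaf in common, and stars with a
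distinguished leaf form one $H$-orbit. So a single relation remains up
to translation. Take the star with center $3$, joined to $2$ and $4$
by real segments and to the distinguished leaf $1$ through the upper
half plane. The relation involves, with coefficients $\pm1$, the paths
\[ 1234,\qquad 2134,\qquad 2314,\qquad 2341, \]
where the arcs $13$ and $14$ lie in the upper half plane. These are the
images of $1234$ under $1$, $h_1$, $h_1h_2$ and $h_1h_2h_3$. The
corresponding images of $(e_0,\dots,e_4)$ are
\begin{equation}\label{four}
\begin{array}{ll}
(\infty1,\,12,\,23,\,34,\,4\infty),\quad&
(\infty2,\,12,\,13,\,34,\,4\infty),\\
(\infty2,\,23,\,13,\,14,\,4\infty),\quad&
(\infty2,\,23,\,34,\,14,\,\infty1),
\end{array}
\end{equation}
where $\infty2$ lies in the lower half plane. The oriented edge
$12\to34$ occurs in the first two of these circles and in no other.
The same holds for $13\to4\infty$ and the middle two, and for
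$14\to\infty2$ and the last two. Since $\cC(\Sigma_{0,5})$ is a graph,
the relation must vanish as a $1$-chain. So its signs alternate, and
it is $\pm N$.
\end{proof}

The same statement holds for $\St(\Sigma_{1,2})$, which is isomorphic
to $\St(\Sigma_{0,5})$ as an $H$-module.

\subsection{The four spheres}

\begin{proposition}\label{spheres}
If $d(\Sigma_{g,n})=3$, the class of $K_{g,n}$ generates the
$\Lambda$-module $\St(\Sigma_{g,n})$.
\end{proposition}

The case of $\Sigma_{0,6}$ is in \cite{BBM}, and for genus two compare
\cite{Br}. We treat all four, since this takes no extra work.

\begin{proof}
Let $\Sigma$ be $\Sigma_{0,6}$ or $\Sigma_{1,3}$, and use the notation
of Theorem~\ref{forget}. No two curves of $\cT$ are disjoint, and the
link of each of them maps isomorphically onto the graph
$\cC(\bar\Sigma)$. The exact sequence of the pair
$(\cC(\Sigma),\cC')$ therefore gives
\[ \St(\Sigma)\cong I\otimes\St(\bar\Sigma),\qquad
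I=\ker(\Z\cT\to\Z). \]
A cycle goes to the sum over $t\in\cT$ of $t$ tensored with the image
of its link at $t$. This isomorphism is equivariant for the stabilizer
of $p$.

A curve of $\cT$ surrounds an arc from $p$ to another puncture. Lifting
this arc identifies $\cT$ with the set of cusps of the universal cover
of $\bar\Sigma$. Indeed, point pushing is transitive on the arcs from
$p$ to a given puncture, and pushing $p$ around that puncture fixes
the arc. Under this identification point pushing acts on $\cT$ by deck
transformations. It acts trivially on $\St(\bar\Sigma)$.

For an arc $u$ joining two punctures of $\bar\Sigma$, let
$I_u\subset I$ be spanned by the differences of the two ends of the
lifts of $u$. If some disjoint arcs cut $\bar\Sigma$ into disks, their
lifts form a connected graph with vertex set $\cT$. The corresponding
groups $I_u$ then span $I$.

Let $M$ be the submodule generated by $K_{g,n}$. It suffices to prove
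$I\otimes\Pi\subset M$, because the translates of $\Pi$ span
$\St(\bar\Sigma)$ by Proposition~\ref{five}.

For $\Sigma_{0,6}$, regard $p$ as a point of the arc $e_i$. Exactly
two vertices $t,t'$ of $K_{0,6}$ belong to $\cT$, namely the curves
around the two halves of $e_i$. Both links project to $\Pi$. So the
class of the sphere is $\pm(t-t')\otimes\Pi$, and point pushing gives
$I_{e_i}\otimes\Pi\subset M$. Using $\zeta$ we get this for all $i$.
The five arcs cut the sphere into two disks, so
$I\otimes\Pi\subset M$.

For $\Sigma_{1,3}$, take $p=p_3$. The vertices in $\cT$ are $\gamma_1$
and $\gamma_2$, with links
\[ (\alpha_2,\alpha_3,\delta_3,\beta,\delta_2),\qquad
(\alpha_1,\alpha_3,\delta_3,\beta,\delta_1). \]
In $\bar\Sigma$ we have $\alpha_1=\alpha_2$ and $\delta_1=\delta_2$.
Identify $\bar\Sigma$ with the branched cover so that
$\alpha_1,\beta,\alpha_3$ are the preimages of the arcs $12,23,34$, and
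$u_1\cup u_2$, $u_3$ are the preimages of the arcs $\infty1$,
$4\infty$. Both links then project to $\Pi$, and the class of
$K_{1,3}$ is $\pm(\gamma_1-\gamma_2)\otimes\Pi$. Denote the preimage of
an arc issuing from $\infty$ by the same symbol as the arc. Point
pushing gives $I_{e_0}\otimes\Pi\subset M$, and hence
\[ I_{he_0}\otimes h\Pi\subset M\qquad\text{for all }h\in H. \]
Taking $h=1,\Delta$ shows that $M$ contains $I_{\infty1}\otimes\Pi$ and
$I_{4\infty}\otimes\Pi$. By (\ref{four}), each of $h_1$, $h_1h_2$ and
$h_1h_2h_3$ sends $e_0$ to $\infty2$. Since
\[ \Pi=h_1\Pi-h_1h_2\Pi+h_1h_2h_3\Pi, \]
$M$ also contains $I_{\infty2}\otimes\Pi$. The complement of these
three arcs in the sphere is a disk containing one branch point, so its
preimage is a disk. Again $I\otimes\Pi\subset M$.

The isomorphism $\cC(\Sigma_{2,0})\cong\cC(\Sigma_{0,6})$ is
equivariant for the surjection
$\Mod(\Sigma_{2,0})\to\Mod(\Sigma_{0,6})$, which settles
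$\Sigma_{2,0}$. For $\Sigma_{2,1}$ the set $\cT$ is empty. So
$\cC(\Sigma_{2,1})\to\cC(\Sigma_{2,0})$ is a homotopy equivalence,
equivariant for a surjection of mapping class groups, and it maps
$K_{2,1}$ isomorphically onto $K_{2,0}$.
\end{proof}

\subsection{Markings}\label{markings}

We prove Theorem~\ref{pants}. For $\xi\leq1$ the complex
$\Gamma_0(\Sigma)$ is a point or the Farey complex, and there is
nothing to show.

Let $\xi=2$, and let $Z\subset\Gamma_0(\Sigma)$ be the union of the
Farey complexes obtained by fixing one curve. By Lemma~\ref{nerve}, $Z$
is homotopy equivalent to the graph $\cC(\Sigma)$. The remaining cells
are the pentagons, or the hexagons, and they are attached along loops
dual to translates of $\Pi$. Thus
\[ \pi_2(\Gamma_0(\Sigma))=H_2(\Gamma_0(\Sigma))
=\ker\bigl(H_2(\Gamma_0(\Sigma),Z)\to\St(\Sigma)\bigr). \]
The group $H$ is transitive on these cells, and the stabilizer of
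$\Pi$ in $H$ is $\{1,\Delta\}$. On $\Sigma_{0,5}$, the element $\Delta$
reverses the pentagon, so the relative group is $\Z H/\Z H(1+\Delta)$.
On $\Sigma_{1,2}$ it moves the hexagon, since it sends $e$ to the lower
half plane. There the relative group is $\Z H$.
Proposition~\ref{five} gives the stated generators.

The four circles (\ref{four}) are distinct, so $N\notin\Z H(1+\Delta)$.
The augmentation of $N$ is $0$ and that of $1+\Delta$ is $2$, so
$1+\Delta\notin\Z H\,N$. Hence none of these three spheres can be
removed.

In general, let $Q(\Sigma)$ be obtained from $\Gamma_0(\Sigma)$ by
attaching $3$-cells along all the spheres of the theorem. We show by
induction on $\xi$ that it is $2$-connected. Suppose $\xi\geq3$. Let
$Q_\sigma$ be the union of the cells supported in the complement of
$\sigma$, along which the curves of $\sigma$ are present and stay
fixed. This is the $3$-skeleton of $\prod Q(Y_i)$, so it is
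$2$-connected for $\sigma\neq\emptyset$. By Lemma~\ref{nerve} and
Theorem~\ref{harer}, the union $Z$ of the $Q_c$ is simply connected,
and $\pi_2(Z)\cong\pi_2(\cC(\Sigma))$.

If $d\geq4$, this group is zero and $Z=Q(\Sigma)$. If $d=3$, it is
$\St(\Sigma)$, and $Q(\Sigma)$ is obtained from $Z$ by attaching cells
along the translates of a sphere dual to $K_{g,n}$. These kill
$\pi_2(Z)$ by Proposition~\ref{spheres}. They cannot be removed, since
$\St(\Sigma)\neq0$. \qed

\subsection{Rigid structures}\label{rigid}

We prove Theorem~\ref{explicit} by induction on $\xi$. By
Lemma~\ref{basic} the $\Gamma_\sigma$ are $2$-connected. By
Lemma~\ref{nerve}, $\partial\Gamma=\partial\Gamma(\Sigma)$ has the
homotopy and homology groups of $\cC(\Sigma)$ in degrees at most two.
If $d\geq4$, Theorem~\ref{harer} finishes the proof. If $d=3$, it is
finished by Theorem~\ref{harer} and Proposition~\ref{spheres}.

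So let $\xi\leq2$, and let $\Gamma'$ be the union of $\partial\Gamma$
and the basic cells on $\Sigma$ of dimension at most two. It is
homotopy equivalent to $\Gamma'/\R^n$.

\medskip\noindent
{\em The complex $\Gamma'$ is simply connected.}
For $\xi=0$, the quotient $\Gamma'/\R^3$ is the Cayley complex of
$\langle r,b\mid r^3,b^2,(rb)^2\rangle$.

For $\xi=1$, collapse each of the disjoint simply connected
subcomplexes $\Gamma_c/\R^n$ to a point. This does not change $\pi_1$.
The vertices are now the curves. Over each Farey edge there is one
edge for each element of its stabilizer. Since $\rho,\phi$
(respectively $s$) generate this stabilizer, the bigons $x_1,x_2$
(respectively $y_1$) make all these edges homotopic. Over each Farey
triangle there is a translate of $x_3$ (respectively $y_2$). So the
complex is connected and has the fundamental group of the Farey
complex, which is trivial.

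For $\xi=2$, the group $\pi_1(\Gamma')$ is the quotient of
$\pi_1(\cC(\Sigma))$ by the conjugacy classes of the translates of
$\Pi$. By Section~\ref{markings} this is $\pi_1(\Gamma_0(\Sigma))$,
which is trivial.

\medskip
Now $H_2(\partial\Gamma)=0$, and $H_1(\partial\Gamma)$ is zero for
$\xi\leq1$ and is $\St(\Sigma)$ for $\xi=2$. The Hurewicz theorem and
the exact sequence of the pair give
\[
\pi_2(\Gamma')\cong
\begin{cases}
\ker(L_2\to L_1)&\text{if }\xi\leq1,\\
\ker(L_2\to\St(\Sigma))&\text{if }\xi=2.
\end{cases}
\]
It remains to check that the listed chains lie in this kernel and
generate it.

\medskip\noindent
{\em The pair of pants.}
The first three syzygies identify the $2$-cells of the Cayley complex
which have the same boundary. What is left is a $2$-sphere: a
triangular prism whose three vertical edges are replaced by bigons.
The fourth syzygy is its fundamental cycle.

\medskip\noindent
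{\em The four-holed sphere.}
Consider the chain complex of the Cayley complex of $D$, and apply the
automorphism $\rho\mapsto-\rho$, $\phi\mapsto\phi$ of $\Z D$. The
boundaries of the two generators become, up to sign, $1+\rho$ and
$1-\phi$. The boundaries of the three relators become the first three
syzygies. Since $\Lambda$ is free over $\Z D$, these generate all
cycles in $\Lambda x_1\oplus\Lambda x_2$.

The fourth syzygy is a cycle because $\tau^3=1$. The fifth is a cycle
because $\partial x[v]=(1-v)F$ for $v=\phi,\rho^2,\rho^2\phi$, and
\[ (1-\phi)(1+\tau+\tau^2)=\sum_{j=0}^2\tau^j(1-\tau^{-j}\phi\tau^j). \]
Map $L_*$ to the chains of the Farey complex, sending $F$ to its edge,
$x_3$ to its triangle, and $x_1,x_2$ to zero. The Farey complex has no
non-zero $2$-cycles. So the coefficient of $x_3$ in a cycle annihilates
the triangle, and lies in $\Lambda(1-\tau)+\Lambda(1-\phi)$.
Subtracting multiples of the last two syzygies leaves a cycle in
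$\Lambda x_1\oplus\Lambda x_2$.

\medskip\noindent
{\em The one-holed torus.}
Both syzygies are cycles, since $s^4=1$ and $s^2=\theta^3$. As above,
the coefficient of $y_2$ in a cycle lies in $\Lambda(1-\theta)$.
Subtracting a multiple of the second syzygy leaves $\lambda y_1$ with
$\lambda(1+s)=0$. Such a $\lambda$ is a left multiple of
$1-s+s^2-s^3$.

\medskip\noindent
{\em The surfaces with $\xi=2$.}
The map $L_2=\Lambda\to\St(\Sigma)$ is $\lambda\mapsto\lambda\Pi$, and
$\zeta$ (respectively $\iota$) fixes $\Pi$. The elements of $H$
represent the cosets of $\langle\zeta\rangle$ (respectively
$\langle\iota\rangle$). So the quotient of $L_2$ by the first syzygy is
$\Z H$, and Proposition~\ref{five} applies. This proves
Theorem~\ref{explicit}. \qed

\section{The contractible complex}
\subsection{Extending a finite presentation}

The following result applies to any finite complete set of relations,
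not only to the one chosen above.

\begin{proposition}\label{extend}
Let $X$ be a finite presentation whose complexes are all
$m$-connected, $m\geq1$. By adding basic cells of dimension at least
$m+2$ one obtains a presentation of finite type whose complexes are
all contractible. On a surface $\Sigma$ carrying no basic cell of $X$,
the added cells have dimension at least $d(\Sigma)$.
\end{proposition}

\begin{proof}
We use induction on $\xi$. Suppose that the surfaces with smaller $\xi$
than $\Sigma$ have been treated, with finitely many cells in each
dimension. The $(m+1)$-skeleton of $X(\Sigma)$ has not changed, so
$X(\Sigma)$ is still $m$-connected. By Lemmas~\ref{basic}
and~\ref{nerve}, $\partial X(\Sigma)\simeq\cC(\Sigma)$. In particular,
if $\Sigma$ carries no basic cell, then $X(\Sigma)$ is also
$(d(\Sigma)-2)$-connected.

Suppose that $X(\Sigma)$ is $(k-1)$-connected, with $k\geq2$. Its
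cellular chains and $k$-cycles form an exact sequence of
$\cM(\Sigma)$-modules
\[ 0\to Z_k\to C_k\to\dots\to C_0\to\Z\to0 . \]
By Lemma~\ref{basic}, each $C_i$ is a finite sum of modules induced
from rank one modules over finite subgroups. So it is of type
$FP_\infty$. The module $\Z$ is also of type $FP_\infty$, because
$\cM(\Sigma)$ is an extension of $\Mod(\Sigma)$ by $\Z^n$. The kernel
of a surjection between modules of type $FP_\infty$ is again of this
type. Hence $Z_k$ is finitely generated, and so is its quotient
$H_k(X(\Sigma))=\pi_k(X(\Sigma))$.

Represent finitely many generators by maps to the $k$-skeleton, and
attach a basic $(k+1)$-cell along each of them. The complex becomes
$k$-connected. We begin with the first non-zero homotopy group and
repeat this for all larger $k$. The union is contractible, and the
added cells satisfy the stated bounds on dimension.

Only finitely many surfaces carry a basic cell of the original $X$ or
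satisfy $d(\Sigma)\leq k$. So the result has finitely many basic
$k$-cells in all.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Apply Proposition~\ref{extend} to $\Gamma$ with $m=2$, and call the
result $\Gamma_\infty$. The basic cells of $\Gamma$ have dimension at
least $d(\Sigma)$ and lie on surfaces with $d\leq3$. The new cells have
dimension at least four, and at least $d(\Sigma)$ on the other
surfaces. This proves the first part.

Let all the complexes of a presentation $X$ be $(k-1)$-connected, and
let $d=d(\Sigma)\leq k$. If $d=0$, then $\partial X(\Sigma)$ is empty
and a basic vertex is needed. If $d\geq1$, Lemmas~\ref{basic}
and~\ref{nerve} give
$\tilde H_{d-1}(\partial X(\Sigma))\cong\St(\Sigma)\neq0$, while
$\tilde H_{d-1}(X(\Sigma))=0$. Thus
$H_d(X(\Sigma),\partial X(\Sigma))\neq0$, and $L_d\neq0$.

Finally, $\xi=d$ in genus zero, $\xi=d+g-2$ for closed surfaces, and
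$\xi=d+g-1$ otherwise. The inequality $d\leq k$ forces
$g\leq\lfloor(k+1)/2\rfloor$. So $\xi\leq\lfloor(3k-1)/2\rfloor$, with
equality for $g=\lfloor(k+1)/2\rfloor$ and $n=k+2-2g$. \qed

\medskip
We close by observing that the lists of cells cannot remain short. If
all the complexes of $X$ are contractible, then $L_*$ is a complex of
free modules whose only homology is $\St(\Sigma)$, in degree $d$. By
the duality in Theorem~\ref{harer},
\[ H_k(\Q\otimes_\Lambda L_*)\cong
H_{k-d}(\Mod(\Sigma);\St(\Sigma)\otimes\Q)\cong
H^{2\xi-k}(\Mod(\Sigma);\Q). \]
The dimension of this space is a lower bound for the number of basic
$k$-cells on $\Sigma$. For $\Sigma_{g,0}$ and $k=2g$ the space is
$H^{4g-6}(\Mod(\Sigma_{g,0});\Q)$, whose dimension grows at least
exponentially with $g$ \cite{CGP}.

\end{document}
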